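\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{\mathbf P}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[De Finetti theorems without permutations]{General de Finetti type theorems without permutation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a free de Finetti theorem for sequences of orthogonal quantum groups which are only assumed to be irreducible. They need not be easy, and they need not contain quantum or classical permutations. Apart from an explicit twisted classical class, for which the theorem fails, exactly three conclusions occur. We deduce a necessary and sufficient condition for a single matrix, acting on consecutive variables, to force freeness. We also complete Liu's general de Finetti theorem for Boolean independence.
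\end{abstract}
\maketitle

\section{Introduction}

A de Finetti type theorem recovers an independence relation from a symmetry of a joint distribution. In the classical theorems of de Finetti and Freedman, the symmetries are permutations and rotations. K\"ostler and Speicher \cite{KS} found that the quantum permutation groups $A_s(n)$ characterize freeness with amalgamation. Curran \cite{Cu} treated the quantum orthogonal groups $A_o(n)$, and Banica, Curran and Speicher \cite{BCS} added the hyperoctahedral and bistochastic cases.

Liu \cite[Theorem 1.2]{L1} allowed arbitrary orthogonal Hopf algebras with $A_s(n)\subseteq E(n)\subseteq A_o(n)$, and showed that they give only these four conclusions. His recent paper \cite{L2} does the same for $*$-random variables. All these symmetries contain the permutation groups, as do the group-theoretical ones in \cite{RW1}. In Liu's theorem, freeness comes entirely from the hypothesis $A_s(n)\subseteq E(n)$. Our purpose is to remove that hypothesis and to decide when freeness still follows.

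Let $u^{(n)}$ be the generating matrix of $E(n)$. As in \cite{L1}, a sequence $(x_i)_{i\in\N}$ is \emph{invariant} under the family $\{E(n)\}$ if its distribution is invariant under all the block diagonal matrices $u^{(n)}\oplus1_l$. We call the family \emph{irreducible} if, for all large $n$, the only scalar matrices commuting with every $u^{(l)}\oplus 1_{n-l}$, $l\le n$, are multiples of the identity. It suffices that $u^{(n)}$ be irreducible for large $n$.

The only obstruction to freeness turns out to be a commutation relation up to signs, which holds outside a finite corner. We call the families satisfying it \emph{twisted classical} (Definition \ref{tc}). A family is not twisted classical if, for every $m$, some $u^{(n)}$ has two entries, with all indices greater than $m$, whose squares do not commute.

In Theorems \ref{A} and \ref{B}, random variables are selfadjoint elements of a $W^*$-probability space $(\A,\phi)$ with $\phi$ faithful. A sequence is \emph{free i.i.d.} if it is free and identically distributed with respect to a $\phi$-preserving conditional expectation on the von Neumann algebra which it generates.

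\begin{theorem}\label{A}
Let $\{E(n)\}$ be an irreducible family of orthogonal Hopf algebras which is not twisted classical. Then one of the following statements holds for all invariant sequences $(x_i)$. The integer $m$ and the signs $\varepsilon_c$ depend only on the family.
\begin{itemize}
\item[1.] $(x_i)_{i\ge1}$ is free i.i.d.\ with centered semicircular distribution.
\item[2.] $(x_i)_{i>m}$ is free i.i.d.\ with symmetric distribution.
\item[3.] There are selfadjoint $z_i\in\A$ such that $(z_i)_{i>m}$ is free i.i.d.\ and
\[
x_c=\varepsilon_c\,\frac{z_1+\dots+z_c-c\,z_{c+1}}{\sqrt{c(c+1)}}\qquad(c\ge1).
\]
\end{itemize}
Conversely, every twisted classical irreducible family has an invariant sequence which satisfies none of these statements.
\end{theorem}

Statement 3 involves the Helmert transform, and corresponds to the irreducible part of the quantum permutation representation. In Section \ref{ex} we show that $m$ cannot be removed, and that irreducibility for infinitely many $n$ is not enough.

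When one matrix acts at every position, we get exactly the four conclusions of \cite{L1}. We say that $(x_i)$ is \emph{locally $v$-invariant} if its distribution is invariant under $1_j\oplus v\oplus 1_l$ for all $j,l\ge0$.

\begin{theorem}\label{B}
Let $v$ be an orthogonal $k\times k$ matrix over a unital $C^*$-algebra, $k\ge3$. Suppose that every scalar matrix commuting with $v$ is a combination of the identity $I$ and the all-ones matrix $J$. Then all locally $v$-invariant sequences are free i.i.d.\ if and only if none of the following holds:
\begin{itemize}
\item[(a)] the entries of $v$ commute;
\item[(b)] distinct entries in a common row or column anticommute, and all other pairs of entries commute;
\item[(c)] $v$ is cubic and the squares of its entries commute.
\end{itemize}
In that case the locally $v$-invariant sequences are exactly the free i.i.d.\ sequences whose distribution is
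\begin{itemize}
\item[1.] arbitrary, if $v$ is magic;
\item[2.] symmetric, if $v$ is cubic and not magic;
\item[3.] shifted semicircular, if $v$ is bistochastic and not magic;
\item[4.] centered semicircular, otherwise.
\end{itemize}
\end{theorem}

This contains the free case of Liu's theorem. There the sequence is exchangeable, so invariance implies local invariance, and one takes for $v$ the matrix $u_k$ of \eqref{tower} with $k$ large. The relations (b) and (c) define $O_k^{-1}$ \cite{BBC} and the fat crossing quantum group of \cite{RW2}.

The Boolean case of Liu's theorem assumes that certain Hopf algebra quotients exist, and is described as incomplete in \cite[Section 5]{L1}. A short separate argument removes that assumption.

\begin{theorem}\label{C}
Let $\phi$ be non-degenerate, and let $(x_i)$ be selfadjoint variables generating a weakly dense non-unital subalgebra of $\A$. Suppose that $(x_i)$ is invariant under orthogonal Boolean quantum semigroups $B_s(n)\subseteq E(n)\subseteq B_o(n)$, with generators $u_{ij}$ and $\pp$. Consider the conditions
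\[
\text{\rm(b)}\ \ \sum_l u_{li}\pp=\pp\ \text{ for all }n,i,\qquad
\text{\rm(h)}\ \ \sum_l u_{li}^4\pp=\pp\ \text{ for all }n,i.
\]
The sequence is Boolean i.i.d.\ over its non-unital tail algebra. Its Boolean cumulants $b_r=b^{(r)}_{\E}(x_1,\dots,x_1)$ vanish for odd $r$ if {\rm(b)} fails, and for $r\ge3$ if {\rm(h)} fails. Conversely, every Boolean i.i.d.\ sequence with these vanishing cumulants is invariant.
\end{theorem}

To prove Theorem \ref{A} we take an invariant tensor of least degree which is orthogonal to the noncrossing ones. This is a standard device in the theory of planar algebras \cite{Jo}. We then compare dimensions $n$ and $n-1$ for large $n$, and show that its degree is at most four. The theorem is in the spirit of classical results on finitary groups such as \cite{Ha}, which we do not use. For easy quantum groups, compatibility with $u\mapsto u\oplus1$ appears in Banica's uniformity axiom \cite{Ba}. We do not classify the invariant sequences of twisted classical families, so the commutative theorem \cite[Theorem 1.1]{L1} is not extended here.

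Section 2 fixes notation. Section 3 determines the invariant tensors of degrees three and four, and Section 4 treats all higher degrees. The three theorems are proved in Section 5, which ends with examples.

\section{Preliminaries}

\subsection{Partitions and distributions}
A \emph{tensor} of degree $k$ at level $n$ is a function $f:[n]^k\to\C$. Its $k$ arguments are its \emph{legs}, the elements of $[n]$ are \emph{letters}, and the elements of $[n]^k$ are \emph{words}. Legs $k$ and $1$ count as adjacent. For a partition $\pi$, let $\delta_\pi(i)=1$ if $\pi\le\ker i$, and $\delta_\pi(i)=0$ otherwise. We write $\delta_k$ when $\pi$ has one block. The $\delta_\pi$ of degree $k$ are linearly independent on any $k$ letters.

Let $NC$, $NC_h$, $NC_b$, $NC_2$ be the noncrossing partitions whose block sizes are arbitrary, even, at most two, and two, respectively.

\begin{theorem}[{\cite{KS,Cu}, \cite[Theorem 1]{BCS}}]\label{known}
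Let $\mathcal D$ be $NC$, $NC_h$, $NC_b$ or $NC_2$. There are scalars $K_\pi$ with
$\phi(x_{i_1}\cdots x_{i_k})=\sum_{\pi\in\mathcal D(k)}K_\pi\delta_\pi(i)$ for all words $i$
if and only if $(x_i)$ is free i.i.d.\ with, respectively, arbitrary, symmetric, shifted semicircular or centered semicircular distribution.
\end{theorem}

\subsection{Invariant tensors}
A matrix $w$ over a unital $C^*$-algebra is \emph{orthogonal} if its entries are selfadjoint and $ww^t=w^tw=1$. A tensor $f$ is \emph{$w$-invariant} if
\[
\sum_j f(j)\,w_{j_1i_1}\cdots w_{j_ki_k}=f(i)1\qquad\text{for all }i.
\]
A distribution is invariant when its moment tensors are. The matrix $w$ is bistochastic, magic or cubic exactly when $\delta_1$, $\delta_3$ or $\delta_4$ is invariant \cite{BS}. We will also let different orthogonal matrices over one algebra act on different legs. The matrix acting on a leg is called its \emph{color}.

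Invariance is preserved by the \emph{planar operations}: tensor product, contraction of adjacent legs of equal color, cyclic rotation, and $f^*(i_1,\dots,i_k)=\overline{f(i_k,\dots,i_1)}$. We identify $f$ with the operators whose entries are $F_{i,j}=f(i_1,\dots,i_r,j_s,\dots,j_1)$, $r+s=k$. Invariant tensors then correspond to intertwiners. In particular, the \emph{reduced density} $\sum_zf(i,z)\overline{f(i',z)}$ of an invariant tensor on consecutive legs is an intertwiner.

A \emph{tower} is a sequence of orthogonal matrices $w_n\in M_n(\mathcal U_n)$, defined for large $n$, with unital $*$-homomorphisms $\mathcal U_n\to\mathcal U_{n-1}$ sending $w_n$ to $w_{n-1}\oplus1$. A family $\{E(n)\}$ gives the tower
\begin{equation}\label{tower}
u_n=\bigl(u^{(l)}\oplus1_{n-l}\bigr)_{l\le n}\in M_n\Bigl(\bigoplus_{l\le n}E(l)\Bigr).
\end{equation}
Only this tower will be used, and not the comultiplications.

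Let $C_n(k)$ be the space of invariant tensors of degree $k$ at level $n$. For a set $T$ of legs, let $f_T$ be obtained from $f$ by putting the letter $n$ on the legs in $T$ and restricting the other legs to $[n-1]$.

\begin{lemma}\label{basic}
Let $f\in C_n(k)$, $k\geq1$.
\begin{itemize}
\item[1.] {\rm(Freezing)} $f_T\in C_{n-1}(k-|T|)$.
\item[2.] {\rm(Rigidity)} Suppose that all elements of $C_n(2)$ have constant diagonal. If $f$ vanishes whenever a given leg carries the letter $n$, then $f=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The first statement expresses invariance under $w_{n-1}\oplus1$. In the second, the reduced density on the given leg has zero diagonal, and its trace is $\|f\|^2$.
\end{proof}

A tensor on $\N^k$ is called invariant if it restricts to an element of $C_n(k)$ for all large $n$. Below, $m$ is an integer depending only on the tower, which we enlarge finitely many times. A letter is \emph{late} if it exceeds $m$. A word is \emph{late} if at least one of its letters is late.

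\section{Irreducible distributional symmetries}

In this section $(u_n)$ is an irreducible tower. Thus $C_n(2)=\C\delta_2$ and $C_n(1)=0$ for large $n$.

\begin{definition}
A \emph{flip} of a tower is an invariant tensor $R$ of degree four, which is a selfadjoint unitary on $\C^n\otimes\C^n$ for $n\ge m$, such that for some signs $\varepsilon_b$
\[
R(e_b\otimes e_b)=e_b\otimes e_b,\qquad R(e_a\otimes e_b)=\varepsilon_b\,e_b\otimes e_a\qquad(a<b,\ b\text{ late}).
\]
\end{definition}

The Helmert vectors $h_c=(e_1+\dots+e_c-ce_{c+1})/\sqrt{c(c+1)}$, $c\le n$, form an orthonormal basis of the orthogonal complement of $\one=(1,\dots,1)$ in $\C^{n+1}$.

\begin{proposition}\label{cubic}
Suppose that $C_n(3)\ne0$ for infinitely many $n$. Then there are an invariant tensor $t$ and signs $\varepsilon_c$ with $t(c,a,a)=\varepsilon_c/\sqrt{c(c+1)}$ for late $c$ and $a<c$. Put $\varepsilon_c=1$ for $c\le m$, identify $e_c$ with $\varepsilon_ch_c$, and let $p_{n+1}$ be the matrix of $1\oplus u_n$ on $\C\one\oplus\one^\perp=\C^{n+1}$. Then $(p_n)$ is a tower with an invariant tensor that equals $\delta_3$ on late words.
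\end{proposition}
\begin{proof}
Let $f\in C_n(3)$ with $n$ large. By freezing, $f_T$ is a multiple of $\delta_2$ if $|T|=1$, and is zero if $|T|=2$. All three contractions of $f$ vanish. Hence the three multiples have a common value $\lambda_n$, and $f(n,n,n)=-(n-1)\lambda_n$. By rigidity, $\lambda_n$ determines $f$.

Let $\rho_nI$ and $\rho_{n-1}I$ be the reduced densities of $f$ and $f_\emptyset$ on the first leg. Their entries at $n$ and at a smaller letter give
\[
\rho_n=n(n-1)|\lambda_n|^2,\qquad \rho_n=\rho_{n-1}+2|\lambda_n|^2.
\]
The first formula also holds at level $n-1$, so $n(n+1)|\lambda_n|^2=(n-1)n|\lambda_{n-1}|^2$. Thus the spaces $C_n(3)$ are one-dimensional for large $n$ and restrict onto each other. They define $t$, which we normalize so that $t=t^*$ and $c(c+1)\lambda_c^2=1$.

Since $p_n\oplus1$ fixes both $\one$ and $h_n$, the $p_n$ form a tower. For $a,a'<c$ we have
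\[
\delta_3(h_c,h_a,h_{a'})=\frac{\delta_{aa'}}{\sqrt{c(c+1)}},\quad
\delta_3(h_c,h_c,h_a)=0,\quad
\delta_3(h_c,h_c,h_c)=\frac{1-c}{\sqrt{c(c+1)}}.
\]
So $t$ differs from the compression of $\delta_3$ to $(\one^\perp)^{\otimes3}$ by a tensor supported on $[m+1]^3$. The remaining components of $\delta_3$ are built from $\one$ and $\delta_2$, and are therefore invariant. Add them to $t$ and enlarge $m$.
\end{proof}

\begin{proposition}\label{quartic}
Suppose that $C_n(3)=0$ for large $n$. Then one of the following holds:
\begin{itemize}
\item[(i)] there is an invariant tensor $D$ which equals $\delta_4$ on late words;
\item[(ii)] the tower has a flip;
\item[(iii)] $C_n(4)$ is spanned by the two noncrossing pairings for large $n$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $Z_n=\delta_2^\perp\subset\C^n\otimes\C^n$, and let $\End(Z_n)$ be its algebra of intertwiners. If $\End(Z_n)=\C$ for large $n$, then (iii) holds. Assume otherwise. At level $n-1$,
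\[
Z_n=Z_{n-1}\oplus\bigl(e_n\otimes\C^{n-1}\oplus\C^{n-1}\otimes e_n\bigr)\oplus\C(ne_n\otimes e_n-\delta_2).
\]
The space $Z_{n-1}$ contains neither $u_{n-1}$ nor the trivial representation. So $F\in\End(Z_n)$ preserves the three summands, and acts on the last two by a $2\times2$ matrix $M$ and a scalar $\nu$. By rigidity, the $*$-homomorphism $F\mapsto(M,\nu)$ is injective. Both partial traces of $F$ are scalar, and their $(n,n)$ entries give
\begin{equation}\label{trace}
\Tr F=(n-1)(nM_{11}+\nu)=(n-1)(nM_{22}+\nu).
\end{equation}

Suppose that $(0,1)$ is in the image for infinitely many $n$. Its preimage is a projection of trace $n-1$, whose restriction to $Z_{n-1}$ has trace $n-2$. For this restriction \eqref{trace} reads $1=(n-1)M'_{11}+\nu'$, with $M'_{11}\in\{0,\frac12,1\}$. Hence $(M',\nu')=(0,1)$. These projections therefore exist at all large levels and restrict to each other. Adding the projection onto $\C\delta_2$ gives (i).

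In the remaining case $M$ determines $F$ for large $n$. By \eqref{trace}, whenever $\End(Z_n)\ne\C$ this algebra is spanned by $1$ and a selfadjoint unitary with
$M=\left(\begin{smallmatrix}0&z\\ \bar z&0\end{smallmatrix}\right)$ and $\nu=1$. This unitary has trace $n-1$. Its restriction to $Z_{n-1}$ has trace $n-2$, so it is not scalar and is the corresponding unitary at level $n-1$. Extend these unitaries by the identity on $\C\delta_2$. We get an invariant $R$ which fixes $e_n\otimes e_n$ for large $n$. The rotation of $R$ by one leg gives the pair $(\overline M,1)$. It lies in the span of $(I,1)$ and $(M,1)$, so $z=\pm1$. Thus $R$ is a flip.
\end{proof}

We now attach colors and admissible blocks to three types of tower.
\begin{itemize}
\item \emph{Type S} is the case of Proposition \ref{cubic}. The only color is $p$, and every block is admissible.
\item \emph{Type H} is case (i) of Proposition \ref{quartic}. The colors are $u$ and a matrix $p$ defined below. A block is admissible if it has an even number of legs of color $u$.
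\item \emph{Type O} is case (iii). The only color is $u$, and only pairs are admissible.
\end{itemize}
In type H, rigidity shows that $D$ is fixed by rotation and by $*$, and is a projection at each large level $n$. Its partial trace is $I$, so its rank is $n$. Its range is closed under $*$. It therefore has an orthonormal basis of tensors $\eta_c=\eta_c^*$, $c\le n$, with $\eta_c=e_c\otimes e_c$ for late $c$. Let $p_n$ be the matrix of $u_n\otimes u_n$ in this basis. Then $(p_n)$ is a tower, and $p_{cd}=u_{cd}^2$ for late $c,d$.

For a sequence $\omega$ of colors we write $C_n(\omega)$ for the invariant tensors. Lemma \ref{basic} applies to them. For rigidity, note that $C_n(pp)$ is spanned by $I$ and $J$ in type S, and that in type H a leg of color $p$ is a pair of legs of color $u$. In both types $C_n(p)$ is spanned by a real vector $\one$, with $\|\one\|^2=n$ and late coordinates equal to $1$. In type H this vector is $\delta_2$ written in the basis $(\eta_c)$.

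\begin{lemma}\label{blocks}
For every admissible block $\omega$ of size $r$ there is a unique invariant tensor $\beta_\omega$ equal to $\delta_r$ on late words. A connected planar network of these tensors with at least one free leg is again one of them. At level $n$ we have $\|\beta_\omega\|^2=n$.
\end{lemma}
\begin{proof}
In a connected network of such tensors, one late letter forces all letters to be equal. So the network equals $\delta_r$ on late words. Every admissible block is obtained in this way from $\delta_2$, $\one$, and the tensor of Proposition \ref{cubic} or the inclusion $p\subset u\otimes u$. Uniqueness follows from rigidity. For $r\ge2$ the reduced density of $\beta_\omega$ on one leg is a connected network, hence is $I$.
\end{proof}

For a noncrossing partition $\pi$ with admissible blocks, let $\beta_\pi$ be the product of the tensors of its blocks. It agrees with $\delta_\pi$ when all letters are late. Let $N_n(\omega)\subseteq C_n(\omega)$ be the span of the $\beta_\pi$. By Lemma \ref{blocks}, these spaces are closed under planar operations.

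\begin{definition}\label{tc}
An irreducible family is \emph{twisted classical} if $(u_n)$ has a flip, or if $(u_n)$ is of type H and $(p_n)$ has a flip with all signs $+1$.
\end{definition}

A flip makes the entries with late indices commute up to sign. So in a twisted classical family the squares of these entries commute, as claimed in the introduction.

\section{Invariant tensors of higher degree}

\begin{theorem}\label{structure}
For a tower of type O, S or H, one of the following holds:
\begin{itemize}
\item[1.] for every $\omega$, we have $C_n(\omega)=N_n(\omega)$ for all large $n$;
\item[2.] the type is S or H, and $(p_n)$ has a flip with all signs $+1$.
\end{itemize}
\end{theorem}

The proof occupies this section. Suppose that statement 1 fails, and choose $\omega$ of least length $k$ for which it fails. We have $k\ge2$, and $k\ge5$ in type O. For infinitely many $n$ there is a nonzero $f\in C_n(\omega)$ orthogonal to $N_n(\omega)$. We let $n\to\infty$ along these values. Implied constants depend only on $k$ and $m$.

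\subsection{The dominant term}
In type O, let $Q$ be the contraction of two adjacent legs. In types S and H, let $Q$ be the contraction of a leg of color $p$ with $\one$, or the merging of two adjacent legs into one by a block of size three. In each case $Qf$ is noncrossing by minimality, and $Q^*$ preserves noncrossing tensors. Hence $\|Qf\|^2=\langle f,Q^*Qf\rangle=0$. In particular:
\begin{equation}\label{reduced}
\text{in types S and H, $f$ vanishes on words with two equal adjacent late letters.}
\end{equation}

For $T\ne\emptyset$, freezing and minimality give expansions $f_T=\sum_\sigma c(T,\sigma)\beta_\sigma$, over admissible noncrossing partitions of the complement of $T$. By rigidity not all $f_T$ vanish. Normalize $f$ so that
\[
\max_{T,\sigma}|c(T,\sigma)|\,n^{|\sigma|/2}=1.
\]
Since $\|\beta_\sigma\|^2\le n^{|\sigma|}$,
\begin{equation}\label{mass}
\sum_{i\text{ contains }n}|f(i)|^2=O(1).
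\end{equation}
Say that a word has \emph{shape} $(T,\tau)$ if it has $n$ on $T$, and late letters less than $n$ with kernel $\tau$ elsewhere. For such a word,
\begin{equation}\label{value}
f(i)=\sum_{\sigma\le\tau}c(T,\sigma)=c(T,\tau)+O\bigl(n^{-(|\tau|+1)/2}\bigr),
\end{equation}
where undefined coefficients are zero. From now on $(T,\sigma)$ is a pair attaining the maximum. Thus $|f(i)|^2=(1+o(1))n^{-|\sigma|}$ on words of shape $(T,\sigma)$.

\begin{lemma}\label{remove}
For large $n$, the partition $\sigma$ has no singleton in types S and H, and no pair of adjacent legs in type O.
\end{lemma}
\begin{proof}
Let $V$ be such a block. The contraction of $f$ with $\beta_V$ is zero. Evaluate it at a word of shape $(T,\sigma\setminus\{V\})$, and put $\gamma=n^{-(|\sigma|-1)/2}$. The term with $n$ on $V$ is $O(\gamma)$ by \eqref{value}. The other terms come from the summands $c(T,\sigma')\beta_{\sigma'}$ of $f_T$.

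If $V\notin\sigma'$, then $\beta_{\sigma'}$ contracts to some $\beta_{\sigma''}$ with $|\sigma''|\le|\sigma'|$. This vanishes at our word unless $|\sigma''|\ge|\sigma|-1$, so the term is $O(\gamma)$. If $V\in\sigma'$, the term is $(n-1)c(T,\sigma')$ for $\sigma'\le\sigma$, and zero otherwise. It is $O(\gamma)$ unless $\sigma'=\sigma$. Hence $(n-1)n^{-|\sigma|/2}=O(\gamma)$, which is false.
\end{proof}

\begin{lemma}\label{aba}
For large $n$, no two legs of $T$ are adjacent. After a rotation, $2\in T$ and the legs $1,3$ lie in one block of $\sigma$. Moreover $k\geq4$. If $P(a,a')=\sum_z|f(a,n,a',z)|^2$, then there are distinct late letters $a,a'<n$ with
\begin{equation}\label{gap}
P(a,a)\ge(1-o(1))/n,\qquad P(a,a')=O(n^{-2}).
\end{equation}
\end{lemma}
\begin{proof}
In types S and H, \eqref{reduced} shows that neither $T$ nor a block of $\sigma$ contains adjacent legs. In type O, the reduced density of $f$ on two adjacent legs is noncrossing and kills $\delta_2$. So it is $\lambda$ times the projection onto $\delta_2^\perp$. Summing its diagonal over the words $(n,a)$ gives $\lambda=O(1/n)$ by \eqref{mass}. Its diagonal entry at $(n,n)$ is at most $\lambda$. But the words of shape $(T,\sigma)$ contribute $1+o(1)$ to $\|f\|^2$, so the two legs cannot both be in $T$.

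Thus $\sigma$ is nonempty, has no singleton, and never joins adjacent legs. Being noncrossing, it joins two legs which are consecutive in the complement of $T$. Exactly one leg lies between them. This gives the second statement. It also gives $k\ge4$, since legs $1$ and $3$ are not adjacent.

There are $(1-o(1))n^{|\sigma|-1}$ words of shape $(T,\sigma)$ with a given late first letter $a<n$. This proves the first estimate for every such $a$. The second holds for some $a\ne a'$ by \eqref{mass}.
\end{proof}

\subsection{Type O}
We derive a contradiction for each $k\ge5$.

If $k=5$, then $|T|=1$. A noncrossing pairing of the four remaining legs joins adjacent legs, contrary to Lemma \ref{remove}.

If $k\ge7$, the reduced density of $f$ on the first three legs is a combination of noncrossing pairings. Only the identity has a nonzero diagonal entry at $(a,n,a)$ or at $(a,n,a')$. Hence $P(a,a)=P(a,a')$, contrary to \eqref{gap}.

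Let $k=6$. Regard $F\in C_n(6)$ as an operator on $(\C^n)^{\otimes3}$. For nonempty $T'$, the tensor $F_{T'}$ is a combination of noncrossing pairings. So for distinct $a,a'<n$, the operator $F$ preserves the span of the words
\[
(n,a,a'),\qquad(a,n,a'),\qquad(a,a',n),
\]
and acts there by a matrix $M(F)$ independent of $a,a'$. The map $F\mapsto M(F)$ is a $*$-homomorphism.

Let $F$ be a projection and $M=M(F)$. The partial trace of $F$ over the last leg is noncrossing, so it is scalar on the span of $(n,a)$ and $(a,n)$. Its entries there are $(n-2)M_{st}+O(1)$, $s,t\le2$. Therefore $M_{11}-M_{22}$ and $M_{12}$ are $O(1/n)$. The first leg gives the same bound for $M_{22}-M_{33}$ and $M_{23}$. As $M$ is a projection, $M_{22}-M_{22}^2=O(n^{-2})$. So the integer $\Tr M$ is within $O(1/n)$ of $0$ or $3$, and $M$ is $0$ or $I$.

Projections span $C_n(6)$, so $M(f)$ is scalar. By Lemmas \ref{remove} and \ref{aba}, a word of shape $(T,\sigma)$ is $(n,a,a',n,a',a)$ after a rotation of $f$. The value of $f$ at this word is $M(f)_{13}=0$. This contradicts \eqref{value}.

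\subsection{Types S and H}
For a tensor $g$ of degree four and distinct late letters $a,a',b,b'$, put
\begin{equation}\label{kappa}
\kappa(g)=g(a,b,a,b)-g(a,b,a,b')-g(a,b,a',b)+g(a,b,a',b').
\end{equation}
This functional vanishes on $N_n(pppp)$.

\begin{lemma}\label{four}
For infinitely many $n$, $C_n(pppp)\ne N_n(pppp)$.
\end{lemma}
\begin{proof}
Contract $f$ with $f^*$ along the legs $4,\dots,k$. Then merge the two copies of leg $1$, and the two copies of leg $3$. These are planar operations. They give an invariant $g$ of degree four, whose first and third legs have color $p$, such that
\[
g(a,b,c,b')=\sum_zf(a,b,c,z)\overline{f(a,b',c,z)}\qquad(a,c\text{ late}).
\]
In \eqref{kappa} we take $b=n$, and $a,a'$ from \eqref{gap}. Recall that invariants of degree at most three are noncrossing, since $k\ge4$.

Suppose that leg $2$ has color $p$, and let $c\in\{a,a'\}$. By freezing, $g(a,n,c,d)=\gamma_c\one(d)$ for $d\notin\{a,c,n\}$, with $\gamma_c$ independent of $d$. By \eqref{reduced}, $g(a,n,c,d)=0$ for $d\in\{a,c\}$. The contraction of the last leg with $\one$ vanishes, so
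\[
P(a,c)+\gamma_c\bigl(n-1-|\{a,c\}|\bigr)=0.
\]
It follows that $\kappa(g)\ge P(a,a)-2P(a,a')>0$.

Suppose that leg $2$ has color $u$. Join the third leg of one copy of $g$ to the first leg of another. Merge the two second legs, and also the two fourth legs. This gives $G\in C_n(pppp)$ with
\[
G(a,b,c,b')=\sum_dg(a,b,d,b')\,g(d,b,c,b')\qquad(b,b'\text{ late}).
\]
For $b'<n$ we have $g(\cdot,n,\cdot,b')=0$, because no admissible partition has exactly one leg of color $u$. The matrix $A=g(\cdot,n,\cdot,n)$ is an intertwiner at level $n-1$. So it equals $\alpha I+\alpha'\one\one^*$ on $[n-1]^2$, and its last row and column are multiples of $\one$ on $[n-1]$. Here $\alpha=P(a,a)-P(a,a')>0$. Therefore $\kappa(G)=(A^2)_{aa}-(A^2)_{aa'}=\alpha^2>0$.
\end{proof}

The next lemma completes the proof of Theorem \ref{structure}.

\begin{lemma}\label{flip}
Suppose that invariants of degree at most three are noncrossing for large $n$, and that $C_n(pppp)\ne N_n(pppp)$ for infinitely many $n$. Then $(p_n)$ has a flip $R$ with all signs $+1$, and $R(\one\otimes\xi)=\xi\otimes\one$ for all $\xi$.
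\end{lemma}
\begin{proof}
Let $\Delta:\C^n\to\C^n\otimes\C^n$ be the block of size three. Let $L_n$ be the span of all vectors $\Delta\xi$, $\one\otimes\xi$ and $\xi\otimes\one$. By Lemma \ref{blocks}, their inner products are given by the same formulas as for $\delta_3$ and $\delta_1$. Consequently $\dim L_n=3n-1$, and there is a selfadjoint unitary intertwiner $\Phi_n$ of $L_n$, of trace $n+1$, which fixes $\Delta\xi$ and exchanges $\one\otimes\xi$ with $\xi\otimes\one$.

The space $Z_n=L_n^\perp$ has the \emph{odd} dimension $n^2-3n+1$. An invariant tensor orthogonal to $N_n(pppp)$ is a traceless operator on $Z_n$. So for infinitely many $n$ there is a selfadjoint unitary intertwiner $S\ne\pm1$ of $Z_n$.

Let $X$ be the span of the words of length two containing $n$. On $Z_{n-1}^\perp=L_{n-1}\oplus X$, let $\Psi$ be the direct sum of $\Phi_{n-1}$ and the ordinary flip. This space contains $L_n$, and $\Psi$ extends $\Phi_n$. Put
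\[
Y=(L_{n-1}\oplus X)\ominus L_n=Z_n\ominus Z_{n-1}.
\]
At level $n-1$, write $\C^{n-1}=\C\one\oplus\mathcal V$ with $\mathcal V$ irreducible. The multiplicities of $\mathcal V$ and of the trivial representation are $(3,2)$ in $L_{n-1}$, $(2,3)$ in $X$, $(3,5)$ in $L_n$, and $(0,0)$ in $Z_{n-1}$. Hence $Y=\C^2\otimes\mathcal V$, and $S$ preserves $Y$ and $Z_{n-1}$.

Let $M$ and $\zeta$ be the selfadjoint unitary $2\times2$ matrices by which $S$ and $\Psi$ act on $Y$. We have $\Tr\zeta=0$, since $\Tr\Psi=n+1=\Tr\Phi_n$. We also have $\Tr M=0$, since $M=\pm1$ would give $S=\pm1$ by rigidity.

Let $Q$ be the projection onto $e_n\otimes\C^n$, and let $q\otimes1$ be its compression to $Y$. The projection onto $\C^n\otimes e_n$ is $\Psi Q\Psi$. The partial traces of any intertwiner $F$ at level $n$ lie in the span of $I$ and $\one\one^*$. Hence
\[
\Tr(FQ)=\Tr(F\Psi Q\Psi)=\Tr(F)/n.
\]
Taking $F=\Phi_n$ and using $\Tr(\Psi Q)=1$, we find $(n-2)\Tr(\zeta q)=-1/n$. The matrix $q+\zeta q\zeta$ lies in the span of $1$ and $\zeta$. So $F=S$ gives
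\[
\Tr S=\tfrac12n(n-2)\Tr\bigl(M(q+\zeta q\zeta)\bigr)=-\tfrac12\Tr(M\zeta).
\]
The left side is an odd integer, and the right side has modulus at most one. Equality in the Cauchy--Schwarz inequality forces $M=\pm\zeta$. Choose the sign of $S$ so that $\Tr S=-1$. Then $M=\zeta$.

The operator $R=\Phi_n\oplus S$ now equals $\Psi$ on $Z_{n-1}^\perp$, so it flips every word containing $n$. Its restriction to level $n-1$ is $\Phi_{n-1}\oplus S|_{Z_{n-1}}$. Here $S|_{Z_{n-1}}$ has trace $-1$, so it is not scalar and the argument applies to it. We continue down to a fixed level $m$. By rigidity, the operators obtained from different starting levels are compatible.
\end{proof}

\section{Main results}

\subsection{Proof of Theorem \ref{A}}
Assume that the family is not twisted classical. By Section 3, its tower has type O, S or H. In type S, a flip as in Lemma \ref{flip} would preserve $\one^\perp\otimes\one^\perp$. It would send $\xi\otimes h_c$ to $h_c\otimes\xi$ for late $c$, because $h_c$ is a combination of $\one$ and late basis vectors. So it would give a flip of $(u_n)$. Thus statement 1 of Theorem \ref{structure} holds in all three types.

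In types O and H, the moment tensor of degree $k$ of an invariant sequence equals $\sum K_\pi\beta_\pi$ at each large level. Evaluating on late letters shows that $K_\pi$ does not depend on the level. In type O we have $\beta_\pi=\delta_\pi$ on all letters. Theorem \ref{known} now gives statement 1 in type O and statement 2 in type H.

In type S, define a linear map $y$ on the finitely supported real vectors of sum zero by $y(h_c)=\varepsilon_cx_c$. At large levels its moment forms equal $\sum K_\pi\beta_\pi$, where $\pi$ runs over noncrossing partitions without singletons. Evaluate them at vectors $e_{i_s}-e_{j_s}$, where all letters are late and each $j_s$ occurs only once. The result is $\sum K_\pi\delta_\pi(i)$, so again $K_\pi$ does not depend on the level.

The variables $y(e_i-e_j)$, for distinct late $i,j$, have a common distribution. They have a common norm because $\phi$ is faithful. Hence, for each $i$, the sequence
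\[
y\Bigl(e_i-\frac1N\sum_{j=m+1}^{m+N}e_j\Bigr),\qquad N\ge1,
\]
is bounded. It is Cauchy in $L^2(\phi)$, since $\phi(y(\xi)^2)$ is proportional to $\|\xi\|^2$. So it converges strongly to a selfadjoint $z_i\in\A$. We have $z_i-z_j=y(e_i-e_j)$, which gives the formula for $x_c$. As there are no singletons, the moments of $(z_i)_{i>m}$ are $\sum K_\pi\delta_\pi$. Theorem \ref{known} gives statement 3.

\smallskip
\emph{The converse.} Suppose first that $\phi$ is a trace and that one of the three statements holds. Let $\kappa_c$ be the functional \eqref{kappa} for the letters $c,c+1,c+2,c+3$, applied to the fourth moments of $(x_i^2)$. Then
\begin{equation}\label{test}
\phi(x_cx_{c+1}x_cx_{c+1})\to0,\qquad \kappa_c\to0\qquad(c\to\infty).
\end{equation}
For statements 1 and 2 both quantities are eventually zero. For statement 3, the elements $\varepsilon_cx_c+z_{c+1}-\E[z_{c+1}]$ are bounded and tend to zero in $L^2$, which gives the same limits.

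Now let $R$ be a flip of $(u_n)$ or $(p_n)$. On words containing the top letter $n$, the definition shows directly that $R$ is invariant under rotation and that $R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$. By rigidity both identities hold everywhere.

We use the construction of Bo\.zejko and Speicher \cite[Sections 3 and 4]{BSp}. To a selfadjoint solution of the braid relation of norm less than one, it associates bounded field operators $y_i=d_i+d_i^*$ on a Fock space. Their vacuum state is a faithful trace when the solution is invariant under rotation. Apply this to $R/2$. The annihilation operators are composed of $R/2$ on adjacent legs and a contraction of the first leg. So the moments of $(y_i)$ are obtained from $R$ and $\delta_2$ by planar operations, and are invariant.

If $R$ is a flip of $(u_n)$, take $x_i=y_i$. Then $\phi(x_cx_{c+1}x_cx_{c+1})=\pm\frac12$ for late $c$, contrary to \eqref{test}.

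Otherwise the type is H, the $y_i$ have color $p$, and the late $y_i$ are $q$-Gaussian with $q=\frac12$. In a free product, take a standard semicircular family $(s_i)$ of color $u$, free from $(y_i)$. Put
\[
x_i=\sum_{j,k,l}\beta_{pupu}(j,k,l,i)\,y_js_ky_l .
\]
These finite sums are selfadjoint, and $x_i=y_is_iy_i$ for late $i$. A mixed moment of $y$ and $s$ is a sum, over the noncrossing pairings of the $s$'s, of products of moments of $y$, one for each region. So the moments of $(x_i)$ are invariant.

Apply this expansion to the four moments in $\kappa_c$. A pairing which joins the first and third factors $x_i^2$ separates the second factor from the fourth. Its contribution does not depend on whether those two have equal letters, so it cancels. The same holds with the roles exchanged. Only the pairing inside the four factors remains. Hence $\kappa_c$ has the same value as for $(y_i^2)$, namely $q^4(1+q)^2\ne0$. Again \eqref{test} fails. \qed

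\subsection{Proof of Theorem \ref{B}}
Call an interval of $k$ letters a \emph{window}. Let $w_n$ be the tower formed, as in \eqref{tower}, by the copies of $v$ on all windows in $[n]$.

Under (a), (b) or (c), either $(w_n)$ or its entrywise square has a flip with $m=0$ and constant signs. The preceding construction gives a locally invariant sequence for which \eqref{kappa} is nonzero on the fourth moments of $(x_i)$ or of $(x_i^2)$. Such a sequence is not free i.i.d. Assume from now on that (a), (b) and (c) all fail.

If $\xi$ is a fixed vector of $v$, then $\xi\xi^*$ commutes with $v$. Since $k\ge3$, it follows that $\xi\in\C\one$. Let $A$ commute with $w_n$, $n>k$. Its compression to each window is $\alpha I+\alpha'J$, and overlapping windows give the same $\alpha,\alpha'$. Its $j$-th column is fixed by $v$, hence constant, on each window not containing $j$. Therefore $A=\alpha I+\alpha'J$, and $\alpha'=0$ unless $v$ is bistochastic.

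We use the following form of freezing. Evaluate some legs of an invariant tensor at vectors fixed by all windows in $[j,n]$, and restrict the other legs to $[j,n]$. The result is a translate of an invariant tensor of $w_{n-j+1}$. We always take $j$ large and $n$ much larger than $j$.

\smallskip
\emph{Suppose that $v$ is not bistochastic.} Then $(w_n)$ is irreducible. Type S is impossible, because $c\mapsto t(c,1,1)$ would be a nonzero invariant on $[j,n]$. If there were a flip, the form $\langle R(e_1\otimes\eta),\eta'\otimes e_1\rangle$ would be scalar on $[j,n]$, so the signs would be eventually constant. Restricting $R$ to a late window would give (a) or (b).

In type H, restricting $D$ to a late window shows that $v$ is cubic. Then $D=\delta_4$ by rigidity, and all $\beta_\pi$ equal $\delta_\pi$. A flip of $(p_n)$ with signs $+1$ would give (c). By Theorem \ref{structure}, the invariant tensors on $\N$ are therefore spanned by $NC_h$ if $v$ is cubic, and by $NC_2$ otherwise.

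\smallskip
\emph{Suppose that $v$ is bistochastic.} The restrictions of the $w_n$ to $\one^\perp$, written in the Helmert basis, form an irreducible tower. Put
\[
\eta_i=e_i-e_{i+1}=\sqrt{\tfrac{i+1}{i}}\,h_i-\sqrt{\tfrac{i-1}{i}}\,h_{i-1},\qquad
\theta=e_1-\tfrac1n\one=\sum_{c<n}\frac{h_c}{\sqrt{c(c+1)}}.
\]
The vectors $h_1$ and $\theta$ are fixed by the windows in $[j,n]$.

In type H, the form $D(\theta,\theta,\eta,\eta)$ would be a multiple of $\|\eta\|^2$ on the real vectors of sum zero supported in $[j,n]$. But its value at $\eta_i$ is $2/i^2$. So type H is impossible.

If there were a flip, the form $\langle R(h_1\otimes\eta),\eta'\otimes h_1\rangle$ would be scalar on the same vectors. Taking $\eta=\eta_i$ and $\eta'=\eta_{i+1}$ shows that the signs are eventually constant. The sign $+1$ gives (a). The sign $-1$ gives $R(\theta,\theta,\eta_i,\eta_i)=4/i^2$, which is impossible as before.

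In type S we have $t(\eta_i,h_1,h_1)=0$ for large $i$, since the windows in $[j,n]$ fix no nonzero vector of sum zero supported there. So the signs in Proposition \ref{cubic} are eventually constant. Replacing $t$ by $-t$ and enlarging $m$ if necessary, we get $p_n=w_n$. Restriction to a late window shows that $v$ is magic, so $\beta_\pi=\delta_\pi$. A flip of $(p_n)$ with signs $+1$ would give (a). Hence the invariant tensors are spanned by $NC$.

In type O the matrix $v$ is not magic. Decompose each leg along $\C\one\oplus\one^\perp$. By Theorem \ref{structure}, the invariant tensors are spanned by $NC_b$.

In all four cases Theorem \ref{known} finishes the proof. \qed

\subsection{Proof of Theorem \ref{C}}
Recall from \cite{L1} that the $u_{ij}$ are selfadjoint, that $\|u\|\le1$, that $\pp$ is a projection, and that $\sum_lu_{li}u_{lj}\pp=\delta_{ij}\pp$. Call a tensor $f$ \emph{$\pp$-invariant} if $\sum_jf(j)u_{j_1i_1}\cdots u_{j_ri_r}\pp=f(i)\pp$. This property is preserved by tensor products. By \cite[Proposition 5.1]{L1}, the sequence is Boolean i.i.d.\ with respect to a $\phi$-preserving expectation $\E$ onto its non-unital tail algebra, and the operator-valued tensors
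\begin{equation}\label{bool}
\E[x_{i_1}\cdots x_{i_r}]=\sum_{\pi\text{ interval}}b_\pi\,\delta_\pi(i)
\end{equation}
are $\pp$-invariant. Here $b_\pi$ is the ordered product of the $b_{|V|}$, $V\in\pi$.

Fix $n$, and let $\Lambda$ be the set of $r$ for which $\delta_r$ is $\pp$-invariant. We claim that $b_r=0$ for $r\notin\Lambda$, and argue by induction as in \cite{L1}. Each term of \eqref{bool} with several blocks is zero or $\pp$-invariant. So $b_r\delta_r$ is $\pp$-invariant, which proves the claim.

It remains to determine $\Lambda$, which contains $2$. First, $r\in\Lambda$ as soon as $\sum_lu_{li}^r\pp=\pp$ for all $i$. Indeed, let $\xi$ be a vector in the range of $\pp$ in a faithful representation. The matrix $(u_{j_1i_1}\cdots u_{j_ri_r})_{i,j}$ is a product of contractions. The image of $\delta_r\otimes\xi$ already has squared norm $n\|\xi\|^2$ on the constant words, so its other components vanish.

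Suppose that some $r\ge3$ lies in $\Lambda$. The positive operators $\pp(u_{li}^2-u_{li}^r)\pp$ have sum zero over $l$. So the spectral measures of $u_{li}$ at vectors in the range of $\pp$ are supported in $\{0,\pm1\}$, and in $\{0,1\}$ if $r$ is odd. Hence $\Lambda\supseteq2\N$, and $\Lambda=\N$ if $r$ is odd. If moreover $1\in\Lambda$, we apply the same argument to $t^2-t$, which is nonnegative on $\{0,\pm1\}$, and get $\Lambda=\N$.

Thus $\Lambda$ is $\N$, $2\N$, $\{1,2\}$ or $\{2\}$, and it is determined by whether it contains $1$ and $4$. This gives the stated vanishing. Conversely, if those cumulants vanish, every nonzero term of \eqref{bool} is $\pp$-invariant for every $n$. Applying $\phi$ gives invariance. \qed

\subsection{Two examples}\label{ex}

\begin{example}
The integer $m$ in Theorem \ref{A} is needed even if every level $n\ge2$ is irreducible and finitely many variables may be rotated. Let $w$ be a Haar unitary and let $x_3,x_4,\dots$ be symmetries of trace zero, all free. Define $x_1,x_2$ by $x_1+\mathrm ix_2=\sqrt2\,w$, and put $\xi=(e_1+\mathrm ie_2)/\sqrt2$. The free cumulants of $(x_i)$ are multiples of
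\[
(\xi\otimes\bar\xi)^{\otimes r}+(\bar\xi\otimes\xi)^{\otimes r}+\sum_{c\ge3}e_c^{\otimes2r}.
\]
So the sequence is invariant under the irreducible quantum groups $H^+(1,n-2)$ of Banica and Skalski \cite{BSk}, written in real coordinates. Its fourth cumulant is not a symmetric tensor. Hence no rotation of finitely many variables turns it into a multiple of $\delta_4$, or makes the whole sequence free i.i.d.
\end{example}

\begin{example}
Irreducibility for infinitely many $n$ does not suffice. Let $x_{2i-1}+\mathrm ix_{2i}$, $i\ge1$, be free Haar unitaries. The sequence is invariant under quantum permutations of the pairs and under $O_2$ acting on each pair. These symmetries are irreducible at every even level, and the squares of their entries with large indices do not commute. However $\phi(x_cx_{c+1}x_cx_{c+1})=\frac18$ for odd $c$. By \eqref{test}, all three conclusions of Theorem \ref{A} fail.
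\end{example}

\end{document}
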